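\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,fullpage,mdframed,enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\Qp}{\mathbf{Q}_p}
\newcommand{\Zp}{\mathbf{Z}_p}
\newcommand{\Qpbar}{\overline{\mathbf{Q}}_p}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\uom}{\underline{\omega}}
\newcommand{\uchi}{\underline{\chi}}
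\newcommand{\dR}{\mathrm{dR}}
\newcommand{\rig}{\mathrm{rig}}
\newcommand{\et}{\text{\textup{\'et}}}
\newcommand{\crit}{\mathrm{crit}}
\newcommand{\dep}{\mathrm{dep}}
\newcommand{\Eis}{\mathrm{Eis}}
\newcommand{\DdR}{\mathbf{D}_{\mathrm{dR}}}
\newcommand{\Dst}{\mathbf{D}_{\mathrm{st}}}
\newcommand{\Dcris}{\mathbf{D}_{\mathrm{cris}}}
\DeclareMathOperator{\AJ}{AJ}
\DeclareMathOperator{\br}{br}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\spe}{sp}
\DeclareMathOperator{\vol}{vol}
\newcommand{\mychapter}[1]{\bigskip\begin{center}\Large\bfseries #1\end{center}}

\title{A short proof of the $p$-adic regulator formula for $\GSp(4)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a new proof of the theorem of Loeffler and Zerbes relating the Euler system of a genus 2 Siegel modular form to its spin $p$-adic $L$-function. The proof uses no syntomic cohomology. It rests on the fact that a $p$-depleted Eisenstein series is exact on the multiplicative locus, which determines as much of the Frobenius splitting of the relevant extension as the regulator can see.
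\end{abstract}

\maketitle

\mychapter{Introduction}

\section{Aims of this paper}

An Euler system bounds a Selmer group only once it is known to be non-zero. For the Euler system attached in \cite{LSZ} to the spin Galois representation of a Siegel modular form, the decisive step was taken by Loeffler and Zerbes \cite{LZ}. They showed that the Bloch--Kato logarithm of the bottom class is a non-critical value of the $p$-adic $L$-function of \cite{LPSZ}. Their results on the Iwasawa main conjecture and the Bloch--Kato conjecture follow from this formula by deformation.

The proof of the formula in \cite{LZ} is long. It passes through four kinds of finite-polynomial cohomology. It also needs semistable models over a ramified base, a theory of partial compact supports, a new spectral sequence, and an appendix on the boundary cohomology of strata of the special fibre. Our aim is to prove the same formula, under the same hypotheses, without any of these.

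\section{Main result of the paper}

Let $\Pi$ be a non-endoscopic, non-CAP, globally generic cuspidal automorphic representation of $\GSp_4/\QQ$, of weight $(r_1+3,r_2+3)$ with $r_1\ge r_2\ge0$. Let $V_\Pi$ be its $p$-adic spin representation. Fix integers $0\le q\le r_2$ and $0\le r\le r_1-r_2$. Fix also Dirichlet characters $\uchi=(\chi_1,\chi_2)$ with $\chi_1\chi_2=\chi_\Pi$ and
\[ (-1)^{q+r}=(-1)^{r_1}\chi_1(-1)=(-1)^{r_2}\chi_2(-1). \]
As in \cite[\S6.6]{LZ}, these are unramified at $p$. We write $z_{\mathrm{can}}^{[\Pi,q,r]}(\uchi)\in H^1(\QQ,V_\Pi^*(-q))$ for the Euler system class, and $\mathcal L_{p,\nu}(\Pi,\uchi)$ for the two-variable $p$-adic $L$-function, both normalised as in \cite{LZu}.

\begin{introtheorem}[{\cite[Theorem A]{LZ}}]\label{thm:A}
Assume that $r_1-r_2\ge3$, and that $\Pi$ is unramified and Klingen-ordinary at $p$. Let $\alpha,\beta$ be the two Hecke parameters of smallest valuation. For a basis $\nu$ of $\Gr^{r_2+1}\DdR(V_\Pi)$, let $\nu_{\dR}\in\Fil^1\DdR(V_\Pi)$ be the lift killed by $(\varphi-\alpha)(\varphi-\beta)$. Then
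\[ \big\langle \nu_{\dR},\ \log_{\mathrm{BK}} z_{\mathrm{can}}^{[\Pi,q,r]}(\uchi)\big\rangle=(\star)\cdot\mathcal L_{p,\nu}(\Pi,\uchi;-1-r_2+q,r). \]
Here $(\star)$ is the non-zero factor of \cite[\S6.6]{LZ}, namely $(-2)^q(-1)^{r_2-q+1}(r_2-q)!$ divided by the Euler factors $\mathcal E_p$ at $q$ and at $r_2+1+r$.
\end{introtheorem}

The tame level is arbitrary, and the endpoint values of $q$ and $r$ are included. Theorems B, C and D of \cite{LZ} are deduced from Theorem A in Step 5 of that paper; we do not repeat the deduction.

Apart from standard facts about Shimura varieties and cohomology, we quote four results:
\begin{itemize}
\item the zeta-integral computation of \cite{LZu}, which unwinds the definitions of the two sides (Proposition \ref{prop:explicit});
\item the functoriality of Hyodo--Kato cohomology (Theorem \ref{thm:HK});
\item Pilloni's slope bound and classicity theorem (Theorem \ref{thm:pilloni});
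\item the irreducibility of the spin representation at one large auxiliary prime \cite{Ram}.
\end{itemize}
No result proved in \cite{LZ} is used.

\subsection*{Relations to other work}

The closest work is that of Huang, Kazi and Marannino \cite{HKM}. Following Sangiovanni Vincentelli and Skinner, they compute the regulator of diagonal classes from an extension of filtered $\varphi$-modules, without finite-polynomial cohomology. Their method applies a polynomial in Frobenius to a differential form on the ambient variety and integrates the result. For $\GSp_4$ the corresponding class lies in coherent $H^2$, on a locus with no evident lift of Frobenius, and this causes most of the difficulties in \cite{LZ}. We integrate on the subvariety instead. In another direction, \cite{ABSV} develops a general syntomic formalism with applications to $\GSp_4$ in view.

\section{Strategy}

The regulator pairs a class $\eta$ on the Siegel threefold with the pushforward, along a map $\iota$, of an Eisenstein class on a product of two modular curves. We evaluate it in four steps.
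\begin{enumerate}
\item A coset computation replaces the Eisenstein series by their $p$-depletions. This accounts for the one Euler factor that we have to produce.
\item By Pilloni's theorem, $\eta$ extends to a linear functional $\eta^m$ on the de Rham cohomology of the multiplicative locus. An Eichler--Shimura relation, which we check on points, shows that $\eta^m$ sees only two Frobenius eigenvalues.
\item The logarithm is the difference between the Frobenius splitting and the Hodge splitting of an extension. On the multiplicative locus the Eisenstein form has a primitive $\Psi$. So the Frobenius splitting restricts there to a class on the threefold, and $\eta^m$ kills this class because its eigenvalue is wrong. What remains is $\eta^m(\iota_*\Psi)$.
\item Only one component of $\Psi$ contributes, and it gives the $p$-adic $L$-value.
\end{enumerate}

\section{Acknowledgements}

Several ideas below are borrowed. The description of Abel--Jacobi classes by extensions is Jannsen's \cite[Lemma 9.5]{Jan}, and it is used to compute regulators in \cite{BDP} and \cite{HKM}. The exactness of depleted forms goes back to Coleman \cite{Col}, and the primitive in Lemma \ref{lem:primitive} also appears in \cite[\S20]{LZ}. A form of Proposition \ref{prop:congruence}, with the polynomial squared, is proved differently in \cite[\S16]{LZ}, by an argument of Boxer and Pilloni; for $\ell$-adic congruence relations at Klingen level see \cite{GT}. The identity \eqref{eq:threeterm} is a group-theoretic counterpart of the Hecke identity of \cite[\S21.4]{LZ}, and Proposition \ref{prop:depletion} is close to the zeta-integral formulae of \cite[\S4]{LZu}. The map $\sigma$ in Step 4 is the partial unit-root splitting of \cite[\S6]{LPSZ}.

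\section{Notation and conventions}

\begin{itemize}
\item The group $G=\GSp_4$ acts on a space with basis $e_1,\dots,e_4$, where $\langle e_1,e_4\rangle=\langle e_2,e_3\rangle=1$. The subgroup $H=\GL_2\times_{\GL_1}\GL_2$ preserves the two planes spanned by $e_1,e_4$ and by $e_2,e_3$.
\item We put $w=r_1+r_2+3$, $t=r_2-q$, $t_1=r_1-q-r$ and $t_2=t+r$.
\item The Hecke parameters $\alpha,\beta,\gamma,\delta$ are the eigenvalues of $\varphi$ on $\Dcris(V_\Pi)$. They have complex absolute value $p^{w/2}$, and $\alpha\delta=\beta\gamma=p^w\chi_\Pi(p)$. Klingen-ordinarity means $v_p(\alpha\beta)=r_2+1$.
\item Cohomology has coefficients in a large finite extension $L$ of $\Qp$. For a $\Zp$-scheme $B$, we write $H_{\et}(B)$, $H_{\dR}(B)$ and $H_{\rig}(B)$ for the cohomology of the geometric generic fibre, the generic fibre and the special fibre $B_0$. If $B$ is smooth, $H_{\rig}(B)$ is the de Rham cohomology of the tube of $B_0$, viewed as a dagger space \cite[Theorem 5.1]{GK}. Restriction to the tube defines $\spe:H_{\dR}(B)\to H_{\rig}(B)$.
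\item The constant $(\star)$ depends on the sign of the Abel--Jacobi map and on the scaling of one isomorphism of vector bundles. We fix these in \S\ref{ss:stokes} and \S\ref{ss:sigma}. Other choices multiply it by a non-zero rational number depending only on $(r_1,r_2)$.
\end{itemize}

\mychapter{Step 1: The problem, and a change of test data}

\section{The regulator as a pairing}

\subsection{Shimura varieties}

Fix a neat level $U^p$ away from $p$. For $n\ge1$, let $Y_n/\Zp$ classify abelian surfaces $A$, with prime-to-$p$ polarisation and level structure, together with a subgroup $C$ which is \'etale-locally isomorphic to $\mu_{p^n}$. This scheme is affine and \'etale over the model of prime-to-$p$ level \cite[\S9]{Pil}, so it is smooth. Its generic fibre is the whole Shimura variety of Klingen level $p^n$, while its special fibre is only the multiplicative locus.

Let $Z_n/\Zp$ classify pairs of elliptic curves $E_1,E_2$, with level $U^p\cap H$, together with such a subgroup $C\subset E_1\times E_2$ which injects into both factors. A homomorphism out of $\mu_{p^n}$ has locally constant kernel. So $Z_n$ is open and closed in the pullback of $Y_n$ to the Shimura variety for $H$ of prime-to-$p$ level. Hence $Z_n$ is smooth and affine, and the natural map $\iota:Z_n\to Y_n$ is finite. For $n=1$ its generic fibre is the map called $\iota_\Delta$ in \cite{LZ}.

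Let $X_n$ and $X_{H,n}$ be smooth toroidal compactifications of the generic fibres, chosen so that $\iota$ extends, and write $D$ for either boundary. Let $\cX_n$ be the dagger subspace of $X_n$ where $C$ is multiplicative. Its preimage $\cX_{H,n}$ is the locus where both $E_i$ are ordinary and $C$ projects onto their canonical subgroups. We drop $n$ when it is fixed, and refine cone decompositions tacitly when applying Hecke correspondences.

\subsection{Coefficients}

Let $V$ be the irreducible representation of $G$ of highest weight $(r_1,r_2)$ inside the $(r_1+r_2)$-th tensor power of the standard one. Let $\cV\subset h^1(A)^{\otimes(r_1+r_2)}$ be the associated coefficient system, in any realisation. Its cohomology is a direct summand of that of the fibre power $A^{r_1+r_2}$, and we identify $\cV^\vee$ with $\cV(r_1+r_2)$. The branching map $\br:(\Sym^{t_1}\boxtimes\Sym^{t_2})\otimes\det^q\to V$ of \cite{LSZ} is given by the Cartan product
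\begin{equation}\label{eq:br}
\br(e_1^{t_1}\boxtimes e_2^{t_2})=(e_1\wedge e_2)^{t}\,(e_1\wedge e_4-e_2\wedge e_3)^q\;e_1^{r_1-r_2-r}\,e_2^r.
\end{equation}

Let $\cC$ and $\cC_H$ be the logarithmic de Rham complexes of $\cV$ on $X$ and $X_H$, with their Hodge filtrations. The Gysin map $\iota_*:R\iota_*\cC_H[-2]\to\cC$ raises the filtration by 1. Since the residues of the connection are nilpotent, restriction identifies $H^*(\cX,\cC)$ with $H^*_{\rig}(Y,\cV)$, and similarly for $Z$ (see \cite[\S3]{Tsu}).

Write $\uom$ for the Hodge bundle and $\uom^{(k_1,k_2)}=\Sym^{k_1-k_2}\uom\otimes(\det\uom)^{k_2}$. By \cite[Ch.~VI]{FC}, the dual BGG complex $\cN^\bullet$ is a filtered quasi-isomorphic subcomplex of $\cC$, and the same holds after twisting by $-D$. Its terms are
\[ \cN^0=\uom^{(-r_2,-r_1)},\quad \cN^1=\uom^{(r_2+2,-r_1)},\quad \cN^2=\uom^{(r_1+3,1-r_2)},\quad \cN^3=\uom^{(r_1+3,r_2+3)}, \]
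in filtration degrees $0$, $r_2+1$, $r_1+2$ and $w$. The Hodge spectral sequence on $X$ degenerates.

\subsection{The class $\eta$}\label{ss:eta}

Let $U_1$, $U_2$ and $S$ be the double coset operators of $\diag(p,p,1,1)$, $\diag(p^2,p,p,1)$ and the scalar $p$, with no normalising factors. Thus $U_i$ is the sum of the pullbacks along the isogenies $A\to A/J_i$, where $J_i\subset A[p^i]$ is maximal isotropic and $J_i\cap C=0$. The group $J_1$ has type $(p,p)$, and $J_2$ has type $(p^2,p,p)$. The operator $S$ is pullback along the isogeny $[p]$. In each case $C$ and the tame level structure are pushed forward.

Let $\eta$ be a class in the $\Pi$-part of $H^2(X_1,\cN^1(-D))$ on which the double coset of $\diag(1,p,p,p^2)$ acts by $\alpha\beta/p$. That of $\diag(1,1,p,p)$ then acts by $\alpha+\beta$. By Serre duality we regard $\eta$ as a functional on $H^1(X_1,\cN^2)$. Setting $a=\alpha/\chi_\Pi(p)$ and $b=\beta/\chi_\Pi(p)$, we have
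\begin{equation}\label{eq:eigen}
\eta\circ U_1=(a+b)\,\eta,\qquad \eta\circ U_2=p^{-1}ab\,\eta,\qquad \eta\circ S=p^{w-3}\chi_\Pi(p)^{-1}\eta.
\end{equation}
In particular, the eigenvalue of $\widetilde U=p^{-r_2}U_2$ is a unit. For $n\ge2$ the operator $U_2$ maps level $n$ to level $n-1$. So $\eta$ extends uniquely to all levels, compatibly with pullback, subject to \eqref{eq:eigen}.

Let $W\subset H^3_{\et}(Y,\cV)$ be the generalised eigenspace dual to $\Pi$ for the unramified Hecke algebra. It is a sum of copies of $V_\Pi^*(-w)$, and the corresponding eigenspace in $H^4_{\et}$ is zero \cite[\S10]{LSZ}. By weak admissibility and Klingen-ordinarity, there is a unique functional $\eta_{\dR}$ on $H^3_{\dR}(Y,\cV)$ such that
\begin{enumerate}[(i)]
\item it factors through the projection to $\DdR(W)=\Dcris(W)$;
\item it kills $\Fil^{r_1+3}$, and induces $\eta$ on $\Gr^{r_1+2}=H^1(X,\cN^2)$;
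\item it kills the image of $(\alpha\varphi-p^w)(\beta\varphi-p^w)$.
\end{enumerate}
Under Poincar\'e duality, this is the lift of $\eta$ killed by $(\varphi-\alpha)(\varphi-\beta)$. It satisfies \eqref{eq:eigen} too.

The eigenvalues of $\varphi$ on $\Dcris(W(w-q))$ have absolute value $p^{q-w/2}<p^{-1}$. So $H^1_{\mathrm e}=H^1_{\mathrm g}$ for this representation of the Galois group of $\Qp$, and the Bloch--Kato logarithm is defined on $H^1_{\mathrm g}$.

\subsection{Explicit formulation}

Fix a Schwartz function $\Phi^p$ on $(\mathbf A_{\mathrm f}^p)^2\times(\mathbf A_{\mathrm f}^p)^2$, invariant under $U^p\cap H$. If $t_i=0$, we require it to vanish when the $i$-th pair of variables is zero. All our formulae are linear in $\Phi^p$, so we write it as a product $\Phi_1^p\boxtimes\Phi_2^p$.

Let $\Phi$ be a Schwartz function on $\Qp^2\times\Qp^2$ fixed by the level group of $Z_n$. Beilinson's Eisenstein symbol for $\Phi^p\Phi$, followed by $\br$, gives a class $\Eis_\Phi$ in the absolute \'etale cohomology group $H^2(Z_{n,\Qp},\cV(w-q-1))$. It is motivic, and its de Rham realisation \cite[\S7.2]{LSZ} is the form
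\[ \omega_\Phi=(F_1\boxtimes F_2)\,\br(e_1^{t_1}\boxtimes e_2^{t_2})\,\xi_1\wedge\xi_2\ \in\ H^0(X_H,\Fil^{w-q-1}\cC_H^2). \]
Here $e_1,e_2$ stand for the canonical differentials on the two Tate curves, and $\xi_i=dq_i/q_i$. The Eisenstein series $F_i$ has weight $t_i+2$, and its $N$-th coefficient, for $N>0$, is
\[ \sum_{uv=N}\operatorname{sgn}(u)\,u^{t_i+1}(\Phi_i^p\Phi_i)'(u,v), \]
where a prime denotes Fourier transform in the second variable.

Choose an element $T$ of the unramified Hecke algebra which kills $H^4_{\et}(Y,\cV)$ and is the identity on $W$. We define $\AJ(x)$ as the $W$-component of the Abel--Jacobi image of $Tx$, and put
\[ R(\Phi)=\eta_{\dR}\big(\log\AJ(\iota_*\Eis_\Phi)\big). \]
The class $\AJ(\iota_*\Eis_\Phi)$ does lie in $H^1_{\mathrm g}$; this is shown again in \S\ref{ss:stokes}.

Define three functions on $\Qp^2$ by $\phi'_{\crit}=\mathrm{ch}(\Zp\times\Zp^\times)$, $\phi'_{\dep}=\mathrm{ch}(\Zp^\times\times\Zp^\times)$ and $\phi_+=\phi_{\crit}-\phi_{\dep}$. We write $\Phi_?=\phi_?\boxtimes\phi_?$.

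The $p$-adic $L$-function is obtained by pairing $\eta$ with the pushforward of a family $\mathcal E(j_1,j_2)$ of depleted Eisenstein series. We write $\widehat\eta$ for this pairing, whose properties are recalled in \S\ref{ss:igusa}. In the two factors of the family, $u^{t_i+1}$ is replaced by $u^{r_1-r_2-j_1}v^{j_2}$ and by $v^{j_1-j_2}$ \cite[\S7]{LPSZ}. So if $F_1,F_2$ are attached to $\Phi_{\dep}$, and $\theta$ multiplies the $N$-th coefficient by $N$, then
\begin{equation}\label{eq:family}
\mathcal E(-1-t,r)=\theta^rF_1\boxtimes\theta^{-1-t_2}F_2.
\end{equation}

\begin{proposition}[{\cite[Proposition 6.4.4]{LZu}}]\label{prop:explicit}
Theorem \ref{thm:A} holds if, for all $U^p$, $\Phi^p$ and $\eta$ as above,
\[ \Big(1-\frac{\gamma}{p^{1+q}}\Big)\Big(1-\frac{\delta}{p^{1+q}}\Big)R(\Phi_{\crit})=(-2)^q(-1)^{t+1}\,t!\cdot\widehat\eta\big(\iota_*\mathcal E(-1-t,r)\big). \]
\end{proposition}

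This is a statement about smooth representations: it records how $z_{\mathrm{can}}$ and $\mathcal L_{p,\nu}$ are normalised by local zeta integrals.

\section{Depletion}

\subsection{A coset computation}

The function $\Phi_{\crit}$ has level $n=1$, and $\Phi_{\dep}$ has level $n=2$.

\begin{proposition}\label{prop:depletion}
The number $R(\Phi)$ does not depend on $n$, and
\[ R(\Phi_{\dep})=\Big(1-\frac{\gamma}{p^{1+q}}\Big)\Big(1-\frac{\delta}{p^{1+q}}\Big)R(\Phi_{\crit}). \]
\end{proposition}

\begin{proof}
Let $P\subset G$ be the stabiliser of the line through $e_1+e_2$, and let $K_n\subset G(\Zp)$ be the stabiliser of this line modulo $p^n$. The level groups of $Y_n$ and $Z_n$ at $p$ are $K_n$ and $K_n\cap H$. We write matrices in the symplectic basis $(e_1+e_2,\,e_2,\,e_3-e_4,\,e_4)$, in which $P$ is the standard Klingen parabolic.

Let $\Sigma$ be the direct limit, over all levels $K$ at $p$, of the absolute cohomology groups $H^4(-,\cV(w-q))$ for $G$. Push $\Eis_\Phi$ forward to a small level $K$ and multiply by $\vol(K\cap H)/\vol(K)$. The resulting classes are compatible under averaging, so they define a vector $I(\Phi)\in\varprojlim_K\Sigma^K$. Compactly supported measures on $G(\Qp)$ act on this space, and $I$ is $H(\Qp)$-equivariant.

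Let $\epsilon$ be the Haar probability measure on $P(\Zp)$. The group $K_n\cap H$ is transitive on the lines congruent to ours modulo $p^n$, so $K_n=P(\Zp)\cdot(K_n\cap H)$. Hence $\vol(K_n\cap H)/\vol(K_n)$ is independent of $n$, and we normalise it to be 1. It also follows that $\iota_*\Eis_\Phi=\epsilon I(\Phi)$ whenever $K_n\cap H$ fixes $\Phi$, which proves the first claim. We use this formula to define $R(\Phi)$ for every $\Phi$; it depends only on the average of $\Phi$ over $P(\Zp)\cap H$.

Let $n(x_1,x_2)$ denote the upper unipotent elements of $H$. Put $d=\diag(p,p,1,1)\in H$ and $m=p^{w-q-1}$. For an additive character $\psi$ of conductor $\Zp$, the action on Schwartz functions is
\begin{equation}\label{eq:action}
(n(x_1,x_2)\Phi)'=\psi(x_1u_1v_1+x_2u_2v_2)\,\Phi',\qquad (d\Phi)'=p^{-2}m\,\Phi'(pu_1,v_1,pu_2,v_2).
\end{equation}
The factor $p^{-2}m=p^{t_1+t_2+q}$ comes from the coefficients $(\Sym^{t_1}\boxtimes\Sym^{t_2})\otimes\det^q$.

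Put $\tau=\diag(p^2,p,p,1)$. Conjugation by $\tau$ or by $d$ maps the unipotent radical of $P(\Zp)$ into itself, so their double cosets can be computed in the Levi subgroup. That of $\tau$ is the single coset $P(\Zp)\tau$. That of $d$ consists of $p+1$ cosets, represented by $d$ and by $\tau d^{-1}n(0,x)$ for $x$ modulo $p$; this is the usual decomposition of $T_p$ for $\GL_2$. The operators $U_1$ and $U_2$ have degrees $p^3+p^2$ and $p^4$. Therefore
\begin{equation}\label{eq:threeterm}
U_2\,\epsilon=p^4\epsilon\tau,\qquad U_1\,\epsilon=p^2\epsilon d+p^{-2}\,U_2\,\epsilon\sum_{x\bmod p}d^{-1}n(0,x).
\end{equation}

For $x\in p^{-1}\Zp$, the element $n(x,-x)$ lies in the unipotent radical of $P$, and its conjugate by $\tau$ is integral. The first identity and \eqref{eq:eigen} thus give $R(n(x,-x)\Phi)=R(\Phi)$. By \eqref{eq:action}, averaging over these $x$ kills $\phi_{\dep}\boxtimes\phi_+$ and $\phi_+\boxtimes\phi_{\dep}$. Hence
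\[ R(\Phi_{\crit})=R(\Phi_{\dep})+R(\Phi_+). \]
Now apply the second identity to $I(\Phi_{\crit})$. The average of $d\Phi_{\crit}$ over $n(\Zp,\Zp)$ is $p^{-2}m\,\Phi_{\crit}$, and $d^{-1}\Phi_{\crit}=p^2m^{-1}\Phi_+$. So
\[ (a+b)R(\Phi_{\crit})=m\,R(\Phi_{\crit})+ab\,m^{-1}R(\Phi_+). \]
Eliminating $R(\Phi_+)$ gives $R(\Phi_{\dep})=(1-m/a)(1-m/b)R(\Phi_{\crit})$. Finally, $m/a=\delta/p^{1+q}$ and $m/b=\gamma/p^{1+q}$.
\end{proof}

\begin{mdframed}
\textbf{1st reduction.} It suffices to prove that
\begin{equation}\label{eq:goal}
R(\Phi_{\dep})=(-2)^q(-1)^{t+1}\,t!\cdot\widehat\eta\big(\iota_*(\theta^rF_1\boxtimes\theta^{-1-t_2}F_2)\big).
\end{equation}
\end{mdframed}

From now on $n=2$.

\mychapter{Step 2: A functional on the multiplicative locus}

\section{Extending $\eta$}

\subsection{Two general theorems}

The first is our only input from $p$-adic Hodge theory beyond the usual formalism.

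\begin{theorem}\label{thm:HK}
Let $B$ be a smooth quasi-projective $\Zp$-scheme. Then $H^i_{\et}(B)$ is potentially semistable, with $\DdR(H^i_{\et}(B))=H^i_{\dR}(B)$, and the composite
\[ \Dst(H^i_{\et}(B))\longrightarrow H^i_{\dR}(B)\xrightarrow{\ \spe\ }H^i_{\rig}(B) \]
commutes with $\varphi$.
\end{theorem}

\begin{proof}
By \cite{Bei}, the first assertions hold and the source is the Hyodo--Kato cohomology of $B_{\Qp}$. By the GAGA theorem of \cite[\S1.2]{Sha}, this is the Hyodo--Kato cohomology of the analytification, compatibly with $\varphi$ and with the maps to de Rham cohomology. By \cite{CN}, Hyodo--Kato cohomology is functorial for smooth dagger spaces, and for the tube of $B_0$ it is rigid cohomology with its usual Frobenius. Now restrict to this tube.
\end{proof}

For the second theorem, let $U$ be Pilloni's operator on the cohomology of $\uom^{(k_1,k_2)}$. It is $p^{-3-k_2}$ times the operator defined by pulling back invariant differentials along the isogenies $A\to A/J_2$. These isogenies have multiplier $p^2$. So when $\uom^{(k_1,k_2)}$ is one of the $\cN^i$, we have $U_2=p^{r_1+r_2-k_1-k_2}\cdot p^{3+k_2}U$, that is,
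\begin{equation}\label{eq:normalisation}
\widetilde U=p^{\,r_1+3-k_1}\,U.
\end{equation}

\begin{theorem}[{Pilloni \cite[\S14.4 and Theorem 14.7.1]{Pil}}]\label{thm:pilloni}
The groups $H^j(\cX,\uom^{(k_1,k_2)})$ have slope decompositions for $U$, with all slopes at least $-3$. If $r_1-r_2\ge3$, the restriction $H^j(X,\cN^2)\to H^j(\cX,\cN^2)$ is bijective on the parts of slope $0$. Both statements remain true after twisting by $-D$.
\end{theorem}

The theorem is stated there for $n=1$. The finite slope parts do not depend on $n$, because $U$ lowers the level.

\subsection{The functional $\eta^m$}

\begin{proposition}\label{prop:extend}
The natural map $H^1(X,\cN^2)\to H^3(\cX,\cC/\Fil^{r_1+3})$ is bijective on the parts of slope $0$ for $\widetilde U$. The same holds after twisting by $-D$.
\end{proposition}

\begin{proof}
The complex $\cC/\Fil^{r_1+3}$ is quasi-isomorphic to $[\cN^0\to\cN^1\to\cN^2]$. By \eqref{eq:normalisation} and Theorem \ref{thm:pilloni}, the slopes of $\widetilde U$ on the cohomology of $\cN^0$ and of $\cN^1$ are at least $r_1+r_2$ and $r_1-r_2-2$. Both bounds are positive. So only $\cN^2$ contributes in slope 0, and its contribution is classical.
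\end{proof}

We define $\eta^m:H^3(\cX,\cC/\Fil^{r_1+3})\to L$ by projecting to slope 0 and applying $\eta$. It satisfies \eqref{eq:eigen}, and it has the same unramified Hecke eigenvalues as $\eta$. We also write $\eta^m$ for the induced functional on $H^3(\cX,\cC)=H^3_{\rig}(Y,\cV)$.

\section{The congruence relation}

\subsection{Correspondences modulo $p$}

The next lemma says that the action of a correspondence on rigid cohomology is determined by its effect on points modulo $p$. Let $B$ be a smooth quasi-projective $\Zp$-scheme, $\mathcal B$ the tube of $B_0$, and $\mathrm{Fr}$ the Frobenius of $B_0$.

\begin{lemma}\label{lem:cycles}
For $1\le i\le N$, let $g_i,h_i:\mathcal T\to\mathcal B$ be morphisms from a smooth dagger space, and let $m_i,n_i\ge0$. Suppose that for every $\Qpbar$-point $x$ of $\mathcal T$ we have
\[ \sum_i\big[\mathrm{Fr}^{m_i}\,\overline{g_i(x)}\big]=\sum_i\big[\mathrm{Fr}^{n_i}\,\overline{h_i(x)}\big] \]
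as $0$-cycles, where a bar denotes reduction. Then $\sum_i g_i^*\varphi^{m_i}=\sum_i h_i^*\varphi^{n_i}$ as maps $H^*_{\rig}(B)\to H^*_{\dR}(\mathcal T)$.
\end{lemma}

\begin{proof}
Let the symmetric group $\Gamma$ act on $M=B_0^N$. Let $Q\subset M\times M$ be the union of the graphs of the elements of $\Gamma$, with $\Gamma$ acting through the second factor. We claim that the first projection gives an isomorphism $H^*_{\rig}(M)\cong H^*_{\rig}(Q)^\Gamma$.

The tubes of the graphs form an admissible covering of the tube of $Q$. The intersection of the graphs of $\gamma_0,\dots,\gamma_k$ is the fixed locus $M^\Delta$, where $\Delta$ is generated by the elements $\gamma_0^{-1}\gamma_i$. Take $\Gamma$-invariants in the $j$-th row of the first page of the \v Cech spectral sequence, and filter by the order of $\Delta$. The graded complex is
\[ \bigoplus_{\Delta\subseteq\Gamma}H^j_{\rig}(M^\Delta)\otimes C_\Delta, \]
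where $C_\Delta$ consists of the homogeneous rational cochains of $\Delta$ supported on tuples whose ratios generate $\Delta$. The full cochain complex of $\Delta$ is filtered by the $C_{\Delta'}$ for $\Delta'\subseteq\Delta$. It maps quasi-isomorphically onto $C_{\{1\}}$, because $\Delta$ is finite. By induction, $C_\Delta$ is acyclic for $\Delta\ne\{1\}$, and the claim follows.

In particular, an invariant class on $Q$ which vanishes on the diagonal is zero. For $c\in H^*_{\rig}(B)$ this applies to $\sum_i\mathrm{pr}_i^*c-\sum_i\mathrm{pr}_{N+i}^*c$. Hence $\sum_i\mathrm{pr}_i^*\varphi^{m_i}c-\sum_i\mathrm{pr}_{N+i}^*\varphi^{n_i}c$ vanishes on the preimage $Q'$ of $Q$ under $(\mathrm{Fr}^{m_i},\mathrm{Fr}^{n_i})_i$. By hypothesis, $(g_i,h_i)_i$ maps $\mathcal T$ into the tube of $Q'$, whose de Rham cohomology is $H^*_{\rig}(Q')$.
\end{proof}

\subsection{Frobenius and $\eta^m$}

\begin{proposition}\label{prop:congruence}
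We have $U_2\,\varphi^2-p^2\,U_1S\,\varphi+p^5S^2=0$ on $H^*_{\rig}(Y,\cV)$.
\end{proposition}

\begin{proof}
Take $B=A^{r_1+r_2}$ over $Y$. Let $\mathcal T\to\mathcal B$ be the finite \'etale cover trivialising $A[p^2]$ compatibly with $C$. Pullback to $\mathcal T$ is injective on de Rham cohomology, and each isogeny in \S\ref{ss:eta} defines a morphism $\mathcal T\to\mathcal B$. We compute the reductions of the $0$-cycles $U_1(x)$ and $U_2(x)$ at a point $x$ above $(A,C)$. Let $\mathrm{Ver}$ be the map on geometric points of $B_0$ given by the Verschiebung isogeny, so that $\mathrm{Fr}\circ\mathrm{Ver}=[p]$.

Suppose first that $A$ is ordinary, with formal group $\hat A$. The reduction of $J_i$ is determined by $J_i\cap\hat A$, since its \'etale part is the annihilator of this group. There are $p$ lines $l\ne C[p]$ in $\hat A[p]$. Let $\Theta$ be the sum of the $p$ isogenies in characteristic $p$ whose kernels are maximal isotropic in the $p$-torsion and have these lines as multiplicative parts.
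\begin{itemize}
\item There are $p^3$ groups $J_1$ meeting $\hat A$ trivially, and $p$ meeting it in each $l$.
\item The group $J_2$ satisfies $J_2[p]=(pJ_2)^\perp$. The line $pJ_2$ can be any of the $p^3$ lines not orthogonal to $C[p]$, and each of these arises from $p$ groups $J_2$. Such a line does not lie in $\hat A$. So $J_2\cap\hat A=(pJ_2)^\perp\cap\hat A[p]$ is one of the lines $l$, and each $l$ occurs $p^3$ times.
\end{itemize}
Thus
\begin{equation}\label{eq:modp}
U_1\equiv p^3\,\mathrm{Ver}+p\,\Theta,\qquad U_2\equiv p^3\,\mathrm{Ver}\circ\Theta.
\end{equation}

Otherwise $A$ has $p$-rank one. The group $C$ embeds in $A/J_i$, so the reduction of $J_i$ has trivial multiplicative part. It therefore has \'etale part of order $p^i$. Its local-local part is the unique subgroup of order $p^i$ in a one-dimensional formal group. So it is the kernel of $\mathrm{Ver}^i$, and \eqref{eq:modp} holds with $\Theta=p\,\mathrm{Ver}$.

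In both cases $U_2+p^5\,\mathrm{Ver}^2\equiv p^2\,\mathrm{Ver}\circ U_1$. Applying $\mathrm{Fr}^2$ gives an equality of effective $0$-cycles
\[ \mathrm{Fr}^2\circ U_2+p^5[p]^2\equiv p^2\,\mathrm{Fr}\circ[p]\circ U_1, \]
and we conclude by Lemma \ref{lem:cycles}.
\end{proof}

\begin{corollary}\label{cor:frob}\
\begin{enumerate}[(a)]
\item $\eta^m$ kills the generalised $p^{w-q}$-eigenspace of $\varphi$ on $H^3_{\rig}(Y,\cV)$.
\item $\eta^m\circ\spe=\eta_{\dR}$.
\end{enumerate}
\end{corollary}

\begin{proof}
Substituting \eqref{eq:eigen} into the proposition gives $\eta^m\circ(\alpha\varphi-p^w)(\beta\varphi-p^w)=0$. The roots of this polynomial have absolute value $p^{w/2}\ne p^{w-q}$, which proves (a). The functional $\eta^m\circ\spe$ has properties (i) and (ii) of \S\ref{ss:eta} by construction. It has property (iii) by the same relation and Theorem \ref{thm:HK}.
\end{proof}

\mychapter{Step 3: Reduction to a primitive}

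\section{The logarithm of an exact class}

\subsection{The cone of the Gysin map}

The Hecke operator $T$ is a linear combination of prime-to-$p$ correspondences. So $T\circ\iota_*=f_*\circ\pi^*$, where $f:Z'\to Y$ is finite, $Z'$ is a disjoint union of prime-to-$p$ level covers of $Z$, and $\pi^*$ is pullback multiplied by a scalar on each component.

In \'etale, de Rham or rigid cohomology, let $H^3(f)$ be the third cohomology group of the cone of $f_*$. Its elements are pairs $(c,\kappa)$, where $c$ is a 2-cocycle on $Z'$ and $\kappa$ is a 3-cochain on $Y$ with $d\kappa=f_*c$. They are taken modulo the pairs $(dc',f_*c'+d\kappa')$. There is an exact sequence
\begin{equation}\label{eq:cone}
H^1(Z',\cV)(-1)\xrightarrow{f_*}H^3(Y,\cV)\to H^3(f)\to H^2(Z',\cV)(-1)\xrightarrow{f_*}H^4(Y,\cV).
\end{equation}

Theorem \ref{thm:HK} applies to this sequence. Indeed, $Z'$ is affine, so we may embed it in $\mathbf A^N\subset\mathbf P^N$. It then becomes a closed subscheme of $Y\times\mathbf P^N$ which misses $Y\times\mathbf P^{N-1}$. In each of the three theories, the Gysin sequence and the projective bundle formula give
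\[ H^3(f)(-N)=\ker\Big(H^{3+2N}\big((Y\times\mathbf P^N)-Z',\cV\big)\to H^{3+2N}(Y\times\mathbf P^{N-1},\cV)\Big). \]
So $H^3(f)$ is cut out of the cohomology of a smooth $\Zp$-scheme.

The next lemma disposes of the first term of \eqref{eq:cone}.

\begin{lemma}\label{lem:H1}\
\begin{enumerate}[(a)]
\item The projection of $f_*H^1_{\et}(Z',\cV)$ to $W$ is zero.
\item $\eta^m$ kills $f_*H^1_{\rig}(Z',\cV)$.
\end{enumerate}
\end{lemma}

\begin{proof}
After passing to a finite \'etale cover, each component of $Z'$ is a component of $Y_\mu\times Y_\mu$. Here $Y_\mu$ is a smooth affine modular curve over $\Zp$, classifying embeddings $\mu_{p^2}\hookrightarrow E$. The coefficients are sums of twists of sheaves $\Sym^k\boxtimes\Sym^{k'}$, so the K\"unneth formula expresses $H^1$ in terms of products $H^0\otimes H^1$ for $Y_\mu$.

Part (a) is a statement about Betti cohomology, so we may check it in $\ell$-adic cohomology for any prime $\ell$. The Galois constituents of $H^0\otimes H^1$ have dimension at most 2. For large $\ell$ the spin representation is irreducible of dimension 4 \cite{Ram}. So the map is zero.

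By (a) and Corollary \ref{cor:frob}(b), part (b) follows if $\spe$ is surjective on $H^i(Y_\mu,\Sym^k)$ for $i=0,1$. For $i=0$, Igusa's irreducibility theorem shows that there are no horizontal sections on the tube if $k>0$, and that for $k=0$ they are the locally constant functions on the generic fibre. For $i=1$, the algebraic differentials are dense in the overconvergent ones, because $Y_\mu$ is affine. The quotient $H^1_{\rig}$ is finite-dimensional and Hausdorff \cite[\S4]{GK}, so they span it.
\end{proof}

\subsection{The two splittings}\label{ss:stokes}

Suppose $\Psi\in H^0(\cX_H,\cC_H^1)$ satisfies $\nabla\Psi=\omega_\Phi$. Since $w-q-1\ge r_1+2$, it is a cocycle in $\cC_H/\Fil^{r_1+2}$. So it has a pushforward $\iota_*\Psi\in H^3(\cX,\cC/\Fil^{r_1+3})$.

\begin{mdframed}
\textbf{2nd reduction.}
\begin{theorem}\label{thm:stokes}
For any such primitive $\Psi$ we have $R(\Phi)=\eta^m(\iota_*\Psi)$.
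\end{theorem}
\end{mdframed}

\begin{proof}
\emph{The extension.} We use the total differential $\partial+(-1)^id$ on Galois $i$-cochains with values in a complex. Let $c_0$ and $c_1$ be the components of Galois degree 0 and 1 of a cocycle representing $\pi^*\Eis_\Phi$, so that $\partial c_0=dc_1$. By the choice of $T$ there is a cochain $\kappa$ with $d\kappa=f_*c_0$. The Abel--Jacobi class is represented by $f_*c_1-\partial\kappa$.

Pull back \eqref{eq:cone} along the Galois-invariant class $[c_0]$, and push it out to $W$ using Lemma \ref{lem:H1}(a). This gives an extension
\[ 0\to W\to M\to L(q-w)\to0. \]
Its class is represented by $\partial(c_0,\kappa)=(dc_1,\partial\kappa)$, which equals $(0,\partial\kappa-f_*c_1)$ in the cone. Hence $[M]=-\AJ(\iota_*\Eis_\Phi)$. The representation $M$ is de Rham, so this class lies in $H^1_{\mathrm g}=H^1_{\mathrm e}$. Up to this point $\Phi$ and $n$ could have been arbitrary.

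\emph{The logarithm.} Put $\omega=\pi^*\omega_\Phi$. Its class corresponds to $[c_0]$, so $\varphi$ acts on it by $p^{w-q}$. The functor $\Dst$ is exact on potentially semistable representations. So $[\omega]$ lifts to an element
\[ x_\varphi=(\omega,\kappa_\varphi)\in\Dst(H^3_{\et}(f))\subset H^3_{\dR}(f) \]
of the generalised $p^{w-q}$-eigenspace. Here we compute de Rham cochains with filtered injective resolutions on $X$, viewed as a dagger space. Since the Hodge spectral sequence degenerates, $[\omega]$ also has a lift $x_{\mathrm{Hdg}}=(\omega,\kappa_{\mathrm{Hdg}})$ with $\kappa_{\mathrm{Hdg}}\in\Fil^{w-q}$.

The images of these two lifts in $\DdR(M)$ are the Frobenius splitting and a Hodge splitting. By the definition of the Bloch--Kato exponential, $\log[M]=x_{\mathrm{Hdg}}-x_\varphi$. Using Corollary \ref{cor:frob}(b), we obtain
\begin{equation}\label{eq:log}
R(\Phi)=\eta_{\dR}(\kappa_\varphi-\kappa_{\mathrm{Hdg}})=\eta^m\big(\kappa_\varphi|_{\cX}\bmod\Fil^{r_1+3}\big).
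\end{equation}
The last step holds because $f_*\omega$ and $\kappa_{\mathrm{Hdg}}$ both lie in $\Fil^{w-q}\subset\Fil^{r_1+3}$.

\emph{Restriction to the multiplicative locus.} The form $\omega$ is exact there, so $\spe(x_\varphi)$ is the image of a class $y\in H^3_{\rig}(Y,\cV)$. By Theorem \ref{thm:HK}, $\spe(x_\varphi)$ lies in the generalised $p^{w-q}$-eigenspace. We may therefore take $y$ in that eigenspace too. Then $\eta^m(y)=0$, by Corollary \ref{cor:frob}(a).

The equality $\spe(x_\varphi)=(0,y)$ means that there are cochains $c'$ and $\kappa'$ on the multiplicative loci with
\[ \omega=dc',\qquad \kappa_\varphi|_{\cX}=y+f_*c'+d\kappa'. \]
So \eqref{eq:log} gives $R(\Phi)=\eta^m(f_*c')$. The difference $c'-\pi^*\Psi$ is a 1-cocycle, and by Lemma \ref{lem:H1}(b) it contributes nothing. Hence
\[ R(\Phi)=\eta^m(f_*\pi^*\Psi)=\eta^m(T\iota_*\Psi)=\eta^m(\iota_*\Psi).\qedhere \]
\end{proof}

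\subsection{The primitive}

Over the Igusa tower of $H$, the de Rham cohomology of $E_1\times E_2$ has a canonical symplectic basis, which we again call $e_1,\dots,e_4$. The vectors $e_1,e_2$ are the canonical differentials, $e_4,e_3$ are the horizontal unit-root vectors, and
\[ \nabla e_1=e_4\,\xi_1,\qquad\nabla e_2=e_3\,\xi_2. \]
From now on $\Phi=\Phi_{\dep}$.

\begin{lemma}\label{lem:primitive}
The following expression defines a section $\Psi\in H^0(\cX_H,\cC_H^1(-D))$ with $\nabla\Psi=\omega_\Phi$:
\[ \Psi=-\sum_{j=0}^{t_2}(-1)^j\frac{t_2!}{(t_2-j)!}\,\big(F_1\boxtimes\theta^{-1-j}F_2\big)\,\br\big(e_1^{t_1}\boxtimes e_2^{t_2-j}e_3^j\big)\,\xi_1. \]
\end{lemma}

\begin{proof}
When we apply $\nabla$, the sum telescopes to $\omega_\Phi$. The coefficients have no constant terms, so it remains to check overconvergence.

On the ordinary locus of the second modular curve, $U_p$ has a right inverse $V_p$ induced by Frobenius, and both commute with $\nabla$. So $U_p$ is bijective on the finite-dimensional space $H^1_{\rig}$ with coefficients in $\Sym^{t_2}$. It kills $F_2\,e_2^{t_2}\xi_2$, and this form therefore has an overconvergent primitive. Applying $1-V_pU_p$, we may take the primitive to be depleted. Its expansion at the cusps is then determined, and it is the sum over $j$ shown above.
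\end{proof}

\mychapter{Step 4: Computation of the regulator}

\section{Comparison with the $p$-adic pairing}

\subsection{The Igusa tower}\label{ss:igusa}

We recall the definition of the right-hand side of \eqref{eq:goal} from \cite[\S\S3--5]{LPSZ}. Let $\mathfrak{IG}$ be the formal Igusa tower over the compactified multiplicative locus, classifying embeddings $\mu_{p^\infty}\hookrightarrow A$. Let $\fX$ be its quotient by $\Zp^\times$. Pulling back differentials to $\mu_{p^\infty}$ gives a surjection $\lambda:\uom\to\mathcal O$ on $\mathfrak{IG}$. This induces a surjection from $\cN^2$ onto a line bundle $\fF$ on $\fX$.

The preimage of $\fX$ under $\iota$ is the quotient $\fX_H$ of the Igusa tower of $H$ by the diagonal $\Zp^\times$. The trace map for $\iota$ gives a pushforward
\[ \iota_*:\{\text{$p$-adic cusp forms for $H$ of total weight $r_1-r_2+2$}\}\longrightarrow H^1(\fX,\fF(-D)). \]
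The pairing with $\eta$ is a functional $\widehat\eta$ on the target. It extends $\eta$ on classical classes, and it is an eigenvector for $\widetilde U$ with the same unit eigenvalue. It is also bounded, since it factors through the ordinary part, which is finitely generated over $\Zp$. We use no other properties of $\widehat\eta$.

\subsection{The map $\sigma$}\label{ss:sigma}

Let $\cH\supset\uom$ be the canonical extension of $H^1_{\dR}(A)$. Restriction to the Dieudonn\'e module of $\mu_{p^\infty}$ extends $\lambda$ to $\cH$ over $\mathfrak{IG}$ \cite[\S6]{LPSZ}. Let $e'$ be a local generator of the line $\ker(\lambda|_{\uom})\cong\det\uom$, and put $\lambda'=\langle e',-\rangle$. The covectors $\lambda$ and $\lambda'$ are orthogonal. So we may evaluate Cartan products on them, by the rules
\[ x\mapsto\lambda(x),\qquad x\wedge y\mapsto\lambda(x)\lambda'(y)-\lambda(y)\lambda'(x). \]
This gives a rank one quotient $\sigma_V$ of $\cV$. It kills $\Fil^{r_1+1}\cV$, because $\wedge^2\uom$ maps to zero.

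By Kodaira--Spencer, $\Omega^1(\log D)=\Sym^2\uom$. Let $\sigma_\Omega$ be the rank one quotient of $\Omega^2(\log D)$ by $(e')^2\wedge\Omega^1(\log D)$. The tensor product of the two quotients is an $\mathcal O$-linear map
\[ \sigma:\cC^2/\Fil^{r_1+3}\longrightarrow\fF \]
over $\fX$. It commutes with $\widetilde U$, since the isogenies $A\to A/J_2$ respect the embeddings of $\mu_{p^\infty}$.

On $\fX_H$ we take $e'=e_2-e_1$. In the basis $e_1,\dots,e_4$ we then have $\lambda=(1,1,0,0)$ and $\lambda'=(0,0,1,-1)$. Apply a lower unipotent element of $H$ to \eqref{eq:br} and evaluate. The four factors map to $x+y$, $-2$, $1$ and $1$, so
\begin{equation}\label{eq:generating}
\sigma_V\Big(\br\big((e_1+xe_4)^{t_1}\boxtimes(e_2+ye_3)^{t_2}\big)\Big)=(-2)^q(x+y)^t.
\end{equation}

The Gysin map on 1-forms is given by wedging with the conormal direction, and $(e')^2$ restricts to $\xi_1+\xi_2$. So $\sigma_\Omega$ takes opposite values on $\xi_1$ and $\xi_2$. We scale it so that $\xi_1\mapsto1$ and $\xi_2\mapsto-1$. Together with $\sigma_V$ this gives a map $\sigma_H$ from sections of $\cC_H^1(-D)$ to $p$-adic cusp forms. The trace map is natural in the sheaf, so
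\begin{equation}\label{eq:natural}
\sigma\circ\iota_*=\iota_*\circ\sigma_H.
\end{equation}

On $\cN^2\subset\cC^2$, the map $\sigma$ is a non-zero rational multiple of the surjection of \S\ref{ss:igusa}, because both are the projection to the extreme weight. We scale the inclusion of $\cN^2$ so that the two agree.

\subsection{Exact classes pair to zero}

\begin{lemma}\label{lem:nabla}
The functional $\widehat\eta\circ\sigma\circ\nabla$ vanishes on $H^1(\fX,\cC^1(-D))$.
\end{lemma}

\begin{proof}
It is bounded, and it is an eigenvector for $\widetilde U$ with unit eigenvalue. So it suffices to show that $\widetilde U$ is divisible by $p$ on the cohomology of the natural integral model of $\cV\otimes\Omega^1(\log D)(-D)$. There are three contributions to $U_2$.
\begin{itemize}
\item The trace map of the correspondence is divisible by $p^3$. This is part of the construction of the integral operator $U$ in \cite[\S10]{Pil}.
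\item On $p$-torsion the isogeny factors through $A[p]/J_2[p]\cong\mu_p$. So its pullback on $\cH$ has rank one modulo $p$. It is therefore divisible by $p$ on $\wedge^2\cH$, and by $p^{r_2}$ on $\cV$.
\item Pullback on $\Omega^1(\log D)$ is $p^{-2}$ times pullback on $\Sym^2\uom$, because the multiplier is $p^2$.
\end{itemize}
Hence $U_2$ is divisible by $p^{r_2+1}$, as required.
\end{proof}

\begin{corollary}\label{cor:theta}
Let $g$ be a $p$-adic cusp form for $H$ of total weight $r_1-r_2$. Then $\widehat\eta(\iota_*\theta_1g)=\widehat\eta(\iota_*\theta_2g)$, where $\theta_i$ denotes $\theta$ in the $i$-th variable.
\end{corollary}

\begin{proof}
Put $v=\br(e_1^{t_1}\boxtimes e_2^{t_2-t}e_3^t)$. Then $gv$ is a section of $\cV(-D)$ over $\fX_H$. By \eqref{eq:generating} we have $\sigma_V(v)\ne0$. The same formula shows that $\sigma_V$ kills $\nabla v$, which has degree $t+1$ in $e_3$ and $e_4$. So $\sigma_H\nabla(gv)=\sigma_V(v)(\theta_1g-\theta_2g)$. The Gysin map commutes with $\nabla$, so the result follows from \eqref{eq:natural} and Lemma \ref{lem:nabla}.
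\end{proof}

\begin{remark}
The corresponding relation in \cite[\S23.2]{LZ} is written with the opposite sign. The conventions of \S\ref{ss:sigma} give the sign shown here.
\end{remark}

\begin{corollary}\label{cor:compare}
For $\Psi$ as in Lemma \ref{lem:primitive}, we have $\eta^m(\iota_*\Psi)=\widehat\eta(\iota_*\sigma_H\Psi)$.
\end{corollary}

\begin{proof}
Put $\cK=\cC(-D)/\Fil^{r_1+3}$. We have $H^j(\cX,\mathcal G(-D))=0$ for $j\ge2$ and every automorphic vector bundle $\mathcal G$. Indeed, $\cX$ is covered by the preimages of two affinoids of the minimal compactification \cite[\S14.8]{Pil}, and $\mathcal G(-D)$ has no higher direct images there \cite[Theorem 8.6]{Lan}. So the hypercohomology spectral sequence has an edge map
\[ H^3(\cX,\cK)\longrightarrow H^1(\cX,\cK^2)\,/\,\nabla H^1(\cX,\cC^1(-D)). \]
By Lemma \ref{lem:nabla} we may compose it with $\widehat\eta\circ\sigma$.

The resulting functional on $H^3(\cX,\cK)$ is an eigenvector for $\widetilde U$ with unit eigenvalue, and it equals $\eta$ on $H^1(X,\cN^2(-D))$. The same is true of $\eta^m$. So the two agree, by the cuspidal case of Proposition \ref{prop:extend}. Since $\Psi$ is cuspidal, $\iota_*\Psi$ comes from $H^3(\cX,\cK)$, and the edge map sends it to the coherent pushforward of $\Psi$. Now use \eqref{eq:natural}.
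\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Set $x=0$ in \eqref{eq:generating}. We find that $\sigma_V$ sends $\br(e_1^{t_1}\boxtimes e_2^{t_2-j}e_3^j)$ to $(-2)^q\big/\binom{t_2}{t}$ if $j=t$, and to zero otherwise. Hence
\[ \sigma_H\Psi=(-2)^q(-1)^{t+1}\,t!\cdot F_1\boxtimes\theta^{-1-t}F_2. \]
By Theorem \ref{thm:stokes} and Corollary \ref{cor:compare},
\[ R(\Phi_{\dep})=(-2)^q(-1)^{t+1}\,t!\cdot\widehat\eta\big(\iota_*(F_1\boxtimes\theta^{-1-t}F_2)\big). \]
Applying Corollary \ref{cor:theta} $r$ times replaces the form in brackets by $\theta^rF_1\boxtimes\theta^{-1-t_2}F_2$. This is \eqref{eq:goal}. By \eqref{eq:family} and Proposition \ref{prop:depletion}, it is the identity required in Proposition \ref{prop:explicit}.
\end{proof}

\begin{thebibliography}{ABSV}

\bibitem[ABSV]{ABSV} F.~Andreatta, M.~Bertolini, M.~A.~Seveso and R.~Venerucci, \emph{Syntomic formalism with coefficients}, arXiv:2512.02905.

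\bibitem[Bei]{Bei} A.~Beilinson, \emph{On the crystalline period map}, Camb. J. Math. \textbf{1} (2013).

\bibitem[BDP]{BDP} M.~Bertolini, H.~Darmon and K.~Prasanna, \emph{Generalized Heegner cycles and $p$-adic Rankin $L$-series}, Duke Math. J. \textbf{162} (2013).

\bibitem[Col]{Col} R.~Coleman, \emph{Classical and overconvergent modular forms}, Invent. Math. \textbf{124} (1996).

\bibitem[CN]{CN} P.~Colmez and W.~Nizio\l, \emph{On $p$-adic comparison theorems for rigid analytic varieties, I}, M\"unster J. Math. \textbf{13} (2020); arXiv:1905.04721.

\bibitem[FC]{FC} G.~Faltings and C.-L.~Chai, \emph{Degeneration of abelian varieties}, Springer, 1990.

\bibitem[GT]{GT} A.~Genestier and J.~Tilouine, \emph{Syst\`emes de Taylor--Wiles pour $\GSp_4$}, Ast\'erisque \textbf{302} (2005).

\bibitem[GK]{GK} E.~Gro\ss e-Kl\"onne, \emph{Rigid analytic spaces with overconvergent structure sheaf}, J. reine angew. Math. \textbf{519} (2000).

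\bibitem[HKM]{HKM} T.-H.~Huang, A.~Kazi and L.~Marannino, \emph{New perspectives on $p$-adic regulator formulae}, arXiv:2601.05406.

\bibitem[Jan]{Jan} U.~Jannsen, \emph{Mixed motives and algebraic $K$-theory}, Lecture Notes in Math. \textbf{1400}, Springer, 1990.

\bibitem[Lan]{Lan} K.-W.~Lan, \emph{Integral models of toroidal compactifications with projective cone decompositions}, Int. Math. Res. Not. (2017).

\bibitem[LPSZ]{LPSZ} D.~Loeffler, V.~Pilloni, C.~Skinner and S.~L.~Zerbes, \emph{Higher Hida theory and $p$-adic $L$-functions for $\GSp_4$}, Duke Math. J. \textbf{170} (2021); arXiv:1905.08779.

\bibitem[LSZ]{LSZ} D.~Loeffler, C.~Skinner and S.~L.~Zerbes, \emph{Euler systems for $\GSp(4)$}, J. Eur. Math. Soc. \textbf{24} (2022); arXiv:1706.00201.

\bibitem[LZ]{LZ} D.~Loeffler and S.~L.~Zerbes, \emph{On the Bloch--Kato conjecture for $\GSp(4)$}, Camb. J. Math., to appear; arXiv:2003.05960. Section numbers refer to the 2026 version.

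\bibitem[LZu]{LZu} D.~Loeffler and S.~L.~Zerbes, \emph{A universal Euler system for $\GSp_4$}, arXiv:2411.12576.

\bibitem[Pil]{Pil} V.~Pilloni, \emph{Higher coherent cohomology and $p$-adic modular forms of singular weights}, Duke Math. J. \textbf{169} (2020).

\bibitem[Ram]{Ram} D.~Ramakrishnan, \emph{Decomposition and parity of Galois representations attached to $\GL(4)$}, in Automorphic representations and $L$-functions, Tata Inst. Fundam. Res., 2013.

\bibitem[Sha]{Sha} X.~Shao, \emph{Hyodo--Kato cohomology in rigid geometry: some foundational results}, arXiv:2502.13315.

\bibitem[Tsu]{Tsu} N.~Tsuzuki, \emph{On the Gysin isomorphism of rigid cohomology}, Hiroshima Math. J. \textbf{29} (1999).

\end{thebibliography}

\end{document}
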